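\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hessian estimates in convex polytopes]
{Optimal Hessian estimates for the Monge-Amp\`ere equation in convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the non-degenerate Monge-Amp\`ere equation in any convex polytope of $\R^n$, with uniformly convex Dirichlet data, satisfy $c\,d^{n-1}I\le D^2u\le Cd^{-1}I$, where $d$ is the distance to the faces of codimension two. No subsolution or compatibility condition is assumed. Both bounds are optimal, and $u\in W^{2,2}$ exactly when $u$ has no conical singularity.
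\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large the second derivatives of a solution of the Monge-Amp\`ere equation can be near the edges and vertices of a convex polytope.

Consider the Dirichlet problem
\begin{equation}\label{MA}
\begin{split}
\det D^2u&=f\quad\text{in }\Omega,\\
u&=\varphi\quad\text{on }\partial\Omega,
\end{split}
\end{equation}
with $f>0$. In smooth uniformly convex domains, global second derivative estimates go back to Ivochkina \cite{Iv}, Krylov \cite{Kr} and Caffarelli-Nirenberg-Spruck \cite{CNS}. Trudinger-Wang \cite{TW} and Savin \cite{S2} proved the Schauder estimates under optimal hypotheses, and Savin \cite{S3} proved global $W^{2,p}$ estimates. In other smooth domains, Guan-Spruck \cite{GS} and Guan \cite{G} replaced uniform convexity by the existence of a subsolution.

The study of domains with corners began with Le-Savin \cite{LS}, who proved global $C^{2,\alpha}$ estimates in convex polygons, given a strict $C^2$ subsolution. Huang-Shen \cite{HS1} found the asymptotic expansion at a vertex of the $C^{2,\alpha}$ solutions of a model problem. Later they treated all dimensions.

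\begin{theoremA}[part of Theorem 1.1 in \cite{HS2}]
Let $\Omega\subset\R^n$ be a bounded convex polytope, $0<f\in C^\beta(\Ob)$ and $\varphi\in C^{2,\beta}(\Ob)$. Suppose that some convex $\underline u\in C^2(\Ob)$ satisfies $\det D^2\underline u\ge f$ in $\Ob$ and $\underline u=\varphi$ on $\partial\Omega$. Then the convex solution of \eqref{MA} belongs to $C^{1,1}(\Ob)$.
\end{theoremA}

The paper \cite{HS2} also gives sharp conditions for $C^2$ and $C^{2,\alpha}$ regularity. The existence of a subsolution is, however, a real restriction. For any polytope and any $\varphi$ it fails when $f$ is large. In the unit cube with $\varphi=|x|^2/2$ it fails for every constant $f>1$. In these cases the gradient of the solution is discontinuous at the edges. Such conical singularities were found in the plane in \cite{LS}. We know of no global second derivative estimate that allows for them, even when $n=2$. Our purpose is to prove the optimal one.

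Let $\Omega\subset\R^n$, $n\ge2$, be any bounded open convex polytope. Let $\Sigma$ be the union of its faces of dimension at most $n-2$, and set
$$d(x)=\dist(x,\Sigma),\qquad L(r)=1+\max\{0,-\ln r\}.$$
A \emph{facet} is a closed $(n-1)$-face $F$. We write $F^\circ$ for its relative interior, $\partial F\subset\Sigma$ for its relative boundary, and $\nu_F$ for its inner unit normal. For constants $0<\lambda\le\Lambda$, we always assume that $\varphi\in C^{1,1}(\Ob)$ and
\begin{equation}\label{H1}
\lambda\le f\le\Lambda,\qquad \lambda I\le D^2\varphi\le\Lambda I\quad\text{in }\Omega.
\end{equation}
Then \eqref{MA} has a unique convex Alexandrov solution $u\in C(\Ob)$; see \cite{H}. For second derivative estimates we also assume
\begin{equation}\label{H2}
\|f\|_{C^{1,1}(\Ob)}+\|\varphi\|_{C^{2,1}(\Ob)}\le\Lambda.
\end{equation}
No relation between $f$, $\varphi$ and the angles of $\Omega$ is imposed. Positive constants $c,C$ depend only on $n,\Omega,\lambda,\Lambda$, and exponents $N$ depend only on $n$. They may change from line to line.

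\begin{theorem}\label{thm-main}
Assume \eqref{H1} and \eqref{H2}. Then $u\in C^{0,1}(\Ob)\cap C^2(\Ob\setminus\Sigma)$ and
\begin{equation}\label{main}
c\,d(x)^{n-1}I\le D^2u(x)\le\frac{C}{d(x)}\,I\quad\text{in }\Omega.
\end{equation}
In particular, $|\{|D^2u|>s\}|\le Cs^{-2}$ for all $s>0$, and $u\in W^{2,p}(\Omega)$ for all $1\le p<2$.
\end{theorem}

\begin{remark}
In every polytope and for every $\varphi$, both powers of $d$ in \eqref{main} are attained when $f$ is large (Example \ref{ex-sharp}). For $n\ge3$, the theorem is false if $\varphi$ is only uniformly convex on each facet (Example \ref{ex-facet}). Note that \eqref{H2} asks for more smoothness of the data than Theorem A does.
\end{remark}

The main step is the following result, which needs no continuity of $f$. It says that $\nabla u$ is almost Lipschitz along each closed facet, although it may jump from one facet to the next.

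\begin{theorem}\label{thm-facet}
Assume \eqref{H1}. Then $u$ is Lipschitz in $\Ob$, and strictly convex and $C^1$ in $\Omega$. On each facet $F$ there is a function $a_F$ such that
\begin{equation}\label{a-mod}
|a_F(y)-a_F(z)|\le C|y-z|\,L(|y-z|)^n\quad\text{for }y,z\in F,
\end{equation}
and, whenever $y\in F^\circ$ and $y+t\nu_F\in\Omega$,
\begin{equation}\label{flat}
|\nabla u(y+t\nu_F)-\nabla\varphi(y)-a_F(y)\nu_F|\le CtL(t)^{3n}+Ce^{-c(d(y)/t)^{1/n}}.
\end{equation}
\end{theorem}

Thus $a_F$ is the inner normal derivative of $u-\varphi$. We do not claim that the powers of $L$ are optimal.

We call $z\in\Sigma$ a \emph{conical point} if $u$, as a function on $\Ob$, is not differentiable at $z$. Let $\mathcal C$ be the set of conical points. If $z$ lies in the relative interior of an $(n-2)$-face $F_1\cap F_2$, let $f_*(z)$ be the largest determinant of a positive definite matrix of the form
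\begin{equation}\label{fstar}
D^2\varphi(z)+\beta(\nu_{F_1}\otimes\nu_{F_2}+\nu_{F_2}\otimes\nu_{F_1}),\qquad\beta\in\R.
\end{equation}

\begin{theorem}\label{thm-dich}
Assume \eqref{H1} and \eqref{H2}. Then $\mathcal C$ is relatively open in $\Sigma$, and the following hold for $z\in\Sigma$.

$\mathrm{(i)}$ If $z\in\overline{\mathcal C}$, then $d|D^2u|$ is bounded below along a sequence of points tending to $\Sigma$ in any given neighborhood of $z$, and $D^2u\notin L^2(\Omega\cap B_r(z))$ for every $r>0$.

$\mathrm{(ii)}$ If $z\notin\overline{\mathcal C}$, then $|D^2u|\le CL(d)^N$ near $z$.

$\mathrm{(iii)}$ If $z$ lies in the relative interior of an $(n-2)$-face and $f(z)>f_*(z)$, then $z\in\mathcal C$.

Consequently, $u\in W^{2,2}(\Omega)$ if and only if $\mathcal C=\emptyset$, and then $u\in W^{2,p}(\Omega)$ for all $p<\infty$.
\end{theorem}

The obstruction in (iii) is due to Le-Savin \cite{LS} when $n=2$.

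The quadratic blow-ups used in \cite{LS,HS2} diverge at a conical point. Instead, we estimate the partial Legendre transform along a facet for all slopes at once. A maximum principle in a slab, in which the other facets need no boundary condition, closes this estimate. The result is a version of Savin's localization theorem \cite{S2} that loses logarithms but is uniform up to $\Sigma$. We then apply Pogorelov's estimate \cite{P} in sections adapted to the strength $|a_F|$ of the singularity.

At an isolated interior conical point, a Hessian bound of order $|x|^{-1}$ comes from Savin's work on the dual obstacle problem \cite{S1}; see also Huang-Tang-Wang \cite{HTW}. For that obstacle problem, Han-Huang \cite{HH} used the partial Legendre transform to find logarithmic behavior at a flat boundary.

\section{Asymptotic Behavior near the Facets}

In this section we assume only \eqref{H1}. We prove Theorem \ref{thm-facet} and two local gradient estimates. Subtracting an affine function, we may assume $|\varphi|+|\nabla\varphi|\le C$. We write $T_xw$ for the tangent affine function of $w$ at $x$. We use freely that $L$ is nonincreasing, that $L(cr^N)\le CL(r)$, and that
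\begin{equation}\label{L}
rL(r)^N\le CsL(s)^N\quad\text{for }0<r\le s.
\end{equation}

Let $\delta_F$ be the distance to the hyperplane of $F$, and let $\delta=\min_F\delta_F$ be the distance to $\partial\Omega$. Then
\begin{align}
d(x)&\ge(1+c)\delta(x)&&\text{for }x\in\Omega,\label{geo1}\\
\delta_{F'}(y)&\ge c\dist(y,\partial F)\ge c\,d(y)&&\text{for }y\in F,\ F'\ne F.\label{geo2}
\end{align}
Indeed, any $z\in\Sigma$ lies on two facets $F,F'$, so $2\delta(x)\le(\nu_F+\nu_{F'})\cdot(x-z)$, and $|\nu_F+\nu_{F'}|<2$. For \eqref{geo2}, note that $\delta_{F'}|_F\ge0$ is either a positive constant or a nonconstant affine function.

Set $U=u-\varphi$. Since $U+\frac\Lambda2|x|^2$ is convex, at points of differentiability we have
\begin{equation}\label{semi}
|\nabla U(x)|\le\frac{2}{\delta(x)}\sup_{B_{\delta(x)}(x)}|U|+\Lambda\delta(x).
\end{equation}

\begin{lemma}\label{lem-basic}
$\mathrm{(i)}$ We have $-C\delta\le U\le C\delta d$ and $|\nabla u|\le C$ in $\Omega$.

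$\mathrm{(ii)}$ Let $l$ be affine, with $l\le\varphi$ on $\partial\Omega$ and $l(x)\ge\varphi(x)$ at some $x\in\Omega$. Then $\varphi(z)-l(z)\ge c|z-x|^2$ for all $z\in\Sigma$.
\end{lemma}

\begin{proof}
(i) For each $F$, the function $\varphi+C\delta_F(\delta_F-\operatorname{diam}\Omega)$ is a lower barrier. Hence $U\ge-C\delta$. Let $\delta_F(x)\le\delta_{F'}(x)$ be the two smallest distances from $x$ to the hyperplanes of the facets. Then $\delta_F(x)=\delta(x)$ and $\delta_{F'}(x)\le d(x)$. The line through $x$ with direction $\nu_{F'}-\nu_F$ meets $\partial\Omega$ within distance $C\delta(x)$ on one side and $Cd(x)$ on the other. Since $U$ is semiconvex and vanishes at both points, $U(x)\le C\delta(x)d(x)$. The gradient bound follows from \eqref{semi}.

(ii) Let $\psi=\varphi-l$. Since $\psi(x)\le0\le\psi(z)$, we have $\nabla\psi(z)\cdot(x-z)\le-\frac\lambda2|x-z|^2$. The polynomial $Q=T_z\psi+\frac\Lambda2|\cdot-z|^2$ satisfies $Q\ge\psi$ in $\Ob$. If $Q\ge0$ at $z+\frac{\lambda}{2\Lambda}(x-z)$, then $\psi(z)\ge\frac{\lambda^2}{8\Lambda}|x-z|^2$. Otherwise the ball $\{Q<0\}=B_r(w)$ meets $\Omega$ but not $\partial\Omega$, so it lies in $\Omega$. Here $w=z-\nabla\psi(z)/\Lambda$. By \eqref{geo1}, $|z-w|\ge(1+c)r$, and therefore
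\[
\psi(z)=\tfrac\Lambda2(|z-w|^2-r^2)\ge c|\nabla\psi(z)|^2\ge c|x-z|^2.\qedhere
\]
\end{proof}

Fix a facet $F$, and choose coordinates $x=(x',x_n)$ with $0\in F$ and $\delta_F=x_n$. Let $t_*$ be the smallest positive height of a vertex of $\Omega$, and let $\Omega_t=\Ob\cap\{x_n=t\}$. The next lemma requires nothing on the lateral boundary of the slab.

\begin{lemma}\label{lem-slab}
Let $0<s\le t_*$ and $Q=\alpha|x'|^2+\beta x_n^2+l$, where $l$ is affine, $\alpha>0$ and $\beta\ge C_0(1+\alpha^{1-n})$ with $C_0$ large. If $Q\le u$ on $\Omega_0\cup\Omega_s$, then $Q\le u$ in $\Ob\cap\{x_n\le s\}$.
\end{lemma}

\begin{proof}
Otherwise $u-Q$ has a local minimum in $\Ob$ at a point $\bar x$ with $0<\bar x_n<t_*$. Since $\det D^2Q=2^n\alpha^{n-1}\beta>\Lambda$, the comparison principle excludes $\bar x\in\Omega$. So $\bar x$ lies in the relative interior of a proper face. No vertex has height $\bar x_n$, so $x_n$ is not constant on this face. Hence the face has a tangent vector $\xi$ with $\xi_n=1$, and we can take $|\xi|\le C$ because there are finitely many faces. Along this direction $u-Q=\varphi-Q$ has second derivative at most $\Lambda|\xi|^2-2\beta<0$, a contradiction.
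\end{proof}

For all $p\in\R^{n-1}$, define
$$\Psi(p,t)=\max_{x\in\Omega_t}\,(p\cdot x'-u(x)).$$
This function is convex and $C$-Lipschitz in $p$, and concave in $t$. By \eqref{H1}, the maximum for $t=0$ is attained at a unique point $y(p)\in F$, and $\nabla_p\Psi(p,0)=y(p)$ is $\lambda^{-1}$-Lipschitz.

The polytope $\Ob\cap\{x_n\le t_*\}$ is the convex hull of $\Omega_0\cup\Omega_{t_*}$. So for $0\le\theta\le1$, any $x\in\Omega_{\theta t_*}$ equals $(1-\theta)x^0+\theta x^1$ with $x^0\in\Omega_0$ and $x^1\in\Omega_{t_*}$. Since $u$ is Lipschitz, $u(x)\ge(1-\theta)u(x^0)+\theta u(x^1)-C\theta$. Together with concavity, this gives, uniformly in $p$,
$$0\le\Psi(p,\theta t_*)-(1-\theta)\Psi(p,0)-\theta\Psi(p,t_*)\le C\theta.$$
We may therefore define
$$G(p)=-\partial_t\Psi(p,0^+),\qquad H(p,t)=\Psi(p,0)-tG(p)-\Psi(p,t)\ge0.$$
The number $G(p)$ differs from $(\Psi(p,0)-\Psi(p,t_*))/t_*$ by at most $C$. Hence $|G(0)|\le C$ and
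\begin{equation}\label{crude}
|G(p+q)-G(p)|\le C(1+|q|),\qquad H(p,t)\le Ct\quad\text{for }t\le t_*.
\end{equation}
Set $m_p(x)=p\cdot x'-\Psi(p,0)+G(p)x_n$. Then
\begin{equation}\label{Hmin}
H(p,t)=\min_{\Omega_t}(u-m_p),\qquad H(p,t)=o(t)\quad\text{as }t\to0.
\end{equation}
Thus $m_p\le u$, and $m_p$ is \emph{maximal}: the inequality $m_p+\varepsilon x_n\le u$ fails near $F$ for every $\varepsilon>0$. Also, $\Psi(p+q,0)-\Psi(p,0)\le q\cdot y(p)+|q|^2/(2\lambda)$. So $u\ge m_{p+q}$ with $q=\lambda(x'-y(p))$ gives
\begin{equation}\label{horiz}
(u-m_p)(x)\ge\frac\lambda2|x'-y(p)|^2-|G(p+q)-G(p)|\,x_n.
\end{equation}

\begin{lemma}\label{lem-key}
For all $p,q\in\R^{n-1}$ and $0<t\le t_*$,
$$H(p,t)\le Ct^2L(t)^{2n-2},\qquad|G(p+q)-G(p)|\le C|q|L(|q|)^n.$$
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{crude}, there is a smallest number $M\ge1$ such that $H(p,s)\le Ms^2$ for all $p$ and all $s\in[t,t_*]$.

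{\it Step 1.} We claim that
\begin{equation}\label{Gmod}
|G(p+q)-G(p)|\le C\sqrt M\,|q|L(|q|)\quad\text{if }|q|\ge\sqrt M\,t.
\end{equation}
Write $\Delta_qG(p)=G(p+q)+G(p-q)-2G(p)$ and $s=|q|/\sqrt M\ge t$. If $s\le t_*$, the convexity of $\Psi(\cdot,s)=\Psi(\cdot,0)-sG-H(\cdot,s)$ gives
$$0\le\lambda^{-1}|q|^2-s\Delta_qG(p)+2Ms^2.$$
Hence $\Delta_qG\le C\sqrt M|q|$. If $s>t_*$, the same bound follows from \eqref{crude}. Applying it at the point $p+q$, we get
$$G(p+q)-G(p)\ge\tfrac12\big(G(p+2q)-G(p)\big)-C\sqrt M|q|.$$
Iterate this $k$ times, where $k\le CL(|q|)$ is the first nonnegative integer with $2^k|q|\ge1$. By \eqref{crude}, $G(p+q)-G(p)\ge-C|q|-Ck\sqrt M|q|$. Exchanging $p$ and $p+q$ proves \eqref{Gmod}.

{\it Step 2.} We bound $M$. Suppose $M>1$, and choose $p$ and $s\in[t,t_*]$ with $H(p,s)\ge Ms^2/2$. Put $v=u-m_p$ and $r=|x'-y(p)|$, and let $x\in\Omega_s$. If $r\ge C_1\sqrt M\,sL(t)$ with $C_1$ large, then \eqref{horiz} and \eqref{Gmod} give $v\ge\lambda r^2/4$. For smaller $r$, we have $v\ge Ms^2/2\ge cr^2L(t)^{-2}$. Thus $v\ge2\alpha r^2$ on $\Omega_s$, with $\alpha=cL(t)^{-2}\le\lambda/2$. Averaging this with $v\ge Ms^2/2$, we obtain
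$$v\ge\alpha r^2+\frac M8(x_n^2+sx_n)\quad\text{on }\Omega_s.$$
The same inequality holds on $\Omega_0$ by \eqref{horiz}. If $M/8\ge C_0(1+\alpha^{1-n})$, Lemma \ref{lem-slab} extends it to the whole slab, which contradicts the maximality of $m_p$. Therefore $M\le CL(t)^{2n-2}$. This is the first estimate.

Given $q\ne0$, take $t=c\min\{|q|^2,1\}$ with $c$ small. Then $\sqrt M\,t\le C\sqrt t\le|q|$ and $\sqrt M\le CL(|q|)^{n-1}$. So \eqref{Gmod} gives the second estimate.
\end{proof}

For $y\in F$, let $p_y=\nabla_{x'}\varphi(y)$, so that $y(p_y)=y$. Define
$$a_F(y)=G(p_y)-\varphi_n(y),\qquad l_y=m_{p_y}=T_y\varphi+a_F(y)x_n,\qquad v_y=u-l_y\ge0.$$
We write $l_{F,y}$ and $v_{F,y}$ when the facet needs to be named. Note that $|a_F|\le C$.

We recall a standard consequence of John's lemma and the comparison principle. If $w$ is convex on a convex set $D$, with $0\le w\le h$ and $\det D^2w\ge\mu>0$, then
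\begin{equation}\label{vol}
\mu|D|^2\le C(n)h^n.
\end{equation}

\begin{lemma}\label{lem-growth}
For $y\in F$ and $x\in\Ob$,
\begin{equation}\label{growth}
v_y(x)\ge c|x-y|^2L(|x-y|)^{-2n}.
\end{equation}
In particular, if $l$ is affine and $l-l_y\le R^2+R|x-y|$ in $\Ob$, then $\{u\le l\}\subset B_{CRL(R)^{2n}}(y)$.
\end{lemma}

\begin{proof}
Let $v_y(x)<h\le C$. The convex set $\{v_y\le h\}$ contains $x$ and $F\cap B_{c\sqrt h}(y)$, so its volume is at least $cx_nh^{(n-1)/2}$. By \eqref{vol}, $x_n^2\le Ch$. Hence $v_y\ge cx_n^2$.

Next, let $r=|x'-y|$. By \eqref{horiz} and Lemma \ref{lem-key},
$$v_y\ge\frac\lambda2r^2-CrL(r)^nx_n\ge\frac\lambda4r^2-CL(r)^{2n}x_n^2\ge\frac\lambda4r^2-CL(r)^{2n}v_y.$$
So $v_y\ge cr^2L(r)^{-2n}$, and \eqref{growth} follows. Finally, if $u(x)\le l(x)$ and $|x-y|\ge R$, then \eqref{growth} gives $c|x-y|^2L(R)^{-2n}\le2R|x-y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-facet}]
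The Lipschitz bound is in Lemma \ref{lem-basic}, and \eqref{a-mod} follows from Lemma \ref{lem-key}.

{\it Step 1.} We prove strict convexity. Let $l$ support $u$ at $x\in\Omega$, and suppose $\{u=l\}\ne\{x\}$. By Caffarelli's theorem \cite{C1}, this set has no extreme point in $\Omega$. So $x$ is a convex combination of points of $\partial\Omega$ where $\varphi=l$. Let $z$ be one of them. By convexity, $\varphi(x)\le l(x)$, so $z\notin\Sigma$ by Lemma \ref{lem-basic}(ii). Thus $z\in F^\circ$ for some $F$, and $l=l_z$ on $F$. By maximality, $l\le l_z$ in $\Omega$. Then $v_z(x)\le0$, contrary to \eqref{growth}. Hence $u$ is strictly convex, and $u\in C^1(\Omega)$ by \cite{C3}.

{\it Step 2.} We prove \eqref{flat}. Let $x=y+te_n$ and $d=d(y)$. We may assume $t\le t_*/2$. Put $p=\nabla_{x'}u(x)$ and $q=p-p_y$. The point $x$ minimizes $u-m_p$ on $\Omega_t$. By convexity,
$$H(p,s)\ge H(p,t)+(u_n(x)-G(p))(s-t).$$
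Taking $s=0$ and $s=2t$, we get $0\le u_n(x)-G(p)\le CtL(t)^{2n}$. By Lemma \ref{lem-key},
\begin{equation}\label{flat1}
|\nabla u(x)-\nabla l_y|\le C|q|L(|q|)^n+CtL(t)^{2n}.
\end{equation}
To estimate $q$, we use
$$0\le v_y(x)=H(p,t)+t\big(G(p)-G(p_y)\big)-(\varphi-m_p)(y).$$
For $z\in F$, the inequality $m_p(z)\le\varphi(z)$ gives $(\varphi-m_p)(y)\ge q\cdot(z-y)-\frac\Lambda2|z-y|^2$. We may choose $z-y$ in the direction of $q$, with length $\min\{|q|/\Lambda,d\}$. It follows that
$$|q|\min\{|q|,d\}\le Ct|q|L(|q|)^n+Ct^2L(t)^{2n}.$$
If $|q|\ge tL(t)^{2n}$, this yields $\min\{|q|,d\}\le CtL(|q|)^n$. So either $|q|\le CtL(t)^{2n}$, or $L(|q|)\ge c(d/t)^{1/n}$. In the second case, since $|q|\le C$,
$$|q|L(|q|)^n\le Ce^{-L(|q|)/2}\le Ce^{-c(d/t)^{1/n}}.$$
In both cases \eqref{flat1} gives \eqref{flat}.
\end{proof}

By \eqref{flat}, Lemma \ref{lem-basic}(i) and the continuity of $a_F$,
\begin{equation}\label{a-up}
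a_F\le Cd\quad\text{on }F.
\end{equation}
Our first local gradient estimate holds in balls, which may meet several facets.

\begin{lemma}\label{lem-ball}
If $y\in F$ and $\rho\ge|a_F(y)|+d(y)$, then $|\nabla v_y|\le C\rho L(\rho)^{2n}$ in $\Omega\cap B_\rho(y)$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. Let $F'$ be any facet and $z\in F'\cap B_{4\rho}(y)$. By \eqref{Hmin} and Lemma \ref{lem-key} for $F'$, there is $w\in\Ob$ with $\delta_{F'}(w)=\rho$ and $v_{F',z}(w)\le C\rho^2L(\rho)^{2n}$. By \eqref{growth}, $|w-y|\le C\rho L(\rho)^{2n}$. The affine function $l_y-T_z\varphi$ is nonnegative at $y$ and has slope at most $C\rho$. Since $u\ge l_y$,
$$a_{F'}(z)\rho=u(w)-T_z\varphi(w)-v_{F',z}(w)\ge-C\rho^2L(\rho)^{2n}.$$
Now let $x\in\Omega\cap B_{2\rho}(y)$, and let $z\in F'$ be a nearest boundary point. Then $z\in B_{4\rho}(y)$, and
$$U(x)\ge l_{F',z}(x)-\varphi(x)\ge a_{F'}(z)\delta(x)-\tfrac\Lambda2\delta(x)^2\ge-C\rho L(\rho)^{2n}\delta(x).$$
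Also $U(x)\le C\rho\,\delta(x)$, by Lemma \ref{lem-basic}(i). So \eqref{semi} gives $|\nabla U|\le C\rho L(\rho)^{2n}$ in $\Omega\cap B_\rho(y)$. Finally, $|\nabla\varphi-\nabla l_y|\le C\rho$ there.
\end{proof}

The second estimate holds in tilted sections. These may reach a conical point, and yet the oscillation of $\nabla u$ in them can be much smaller than $|a_F|$.

\begin{lemma}\label{lem-tilt}
Let $y\in F$ and $0<\tau\le-a_F(y)/2$. Then $S=\{x\in\Ob:v_y<\tau x_n\}$ lies in $\Omega$, and $|\nabla v_y|\le C\tau L(\tau)^{n^2}$ in $S$.
\end{lemma}

\begin{proof}
Take $y=0$ and write $v=v_y$. With $c$ small, set
$$\varepsilon=cL(\tau)^{-2n},\qquad R=\tau/\varepsilon\ge\tau,\qquad b(x)=\varepsilon|x|^2+\tau x_n.$$
On $\partial\Omega$ we have $v=\varphi-T_0\varphi-a_F(0)x_n\ge2b$. For $|x|\ge R$, \eqref{growth} gives $v\ge4\varepsilon|x|^2\ge2b$. In particular, $S\subset\Omega\cap B_R$.

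Fix $z\in S$. Let $\zeta=T_zv$ and $h=16\tau R$, and define
$$D=\{x\in\Omega\cap B_R:|\zeta|<h\},\qquad w=b+\frac\zeta4+\frac{\zeta^2}{8h}.$$
Since $0\le\zeta(z)=v(z)<\tau z_n$, we have $z\in D$ and $w(z)>v(z)$. On the other hand, $v\ge\max\{\zeta,0\}$, so in $\overline D$
$$w\le b+\frac\zeta4+\frac{|\zeta|}8\le b+\frac v2-\frac{|\zeta|}8.$$
We have $b\le v/2$ on $\partial\Omega$ and on $\partial B_R$, and $b\le2\tau R=h/8$ in $\overline D$. Hence $w\le v$ on $\partial D$. By the comparison principle, the convex quadratic polynomial $w$ must satisfy
$$\Lambda>\det D^2w\ge(2\varepsilon)^{n-1}\frac{|\nabla\zeta|^2}{4h}.$$
Thus $|\nabla v(z)|^2\le C\tau^2\varepsilon^{-n}$.
\end{proof}

\section{Second Derivative Estimates}

From now on we assume both \eqref{H1} and \eqref{H2}. We prove Theorem \ref{thm-main} in a stronger form, which records the strength of the singularity.

\begin{theorem}\label{thm-ref}
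Let $x\in\Omega$, let $y\in F$ be a nearest boundary point, and put $\rho=|a_F(y)|+d(y)$. Then
$$|D^2u(x)|\le C\,\frac{\rho L(\rho)^N}{d(x)}.$$
\end{theorem}

We recall Savin's boundary estimate \cite[Theorems 1.1 and 7.1]{S2}. Suppose that $\lambda\le f\le\Lambda$, and that at a boundary point $y$ the function $f$ is $C^\alpha$ and $\partial\Omega$, $\varphi$ are $C^{2,\alpha}$. Suppose also that, on $\partial\Omega$, the difference between $u$ and its tangent plane at $y$ is comparable to $|x-y|^2$. Then $u$ is $C^{2,\alpha}$ at $y$, with a bound depending only on these data. By \eqref{H1} and \eqref{growth}, this applies locally uniformly on each $F^\circ$. Together with strict convexity and the interior estimates of \cite{C2}, it gives $u\in C^{2,\alpha}_{\rm loc}(\Ob\setminus\Sigma)$, as in \cite[Lemma 2.1]{HS2}. We use this fact only qualitatively.

It suffices to prove Theorem \ref{thm-ref} for smooth $f$ and $\varphi$. Indeed, dilating slightly and mollifying preserves \eqref{H1} and \eqref{H2}, up to a fixed change of $\lambda$ and $\Lambda$. The corresponding solutions converge in $C(\Ob)\cap C^2_{\rm loc}(\Omega)$, and then $a_F$ converges on $F^\circ$ by \eqref{flat}. So in the proof we may assume $u\in C^\infty(\Omega)$.

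We first record Pogorelov's estimate \cite{P}, with the dependence on the gradient that we need.

\begin{lemma}\label{lem-pog}
Let $l$ be affine with $l\le\varphi$ on $\Sigma$. Set $\eta=l-u$, $S=\{x\in\Ob:\eta>0\}$ and $K=\sup_S|\nabla\eta|$. Then
$$\sup_S\eta|D^2u|\le CK^2+C\sup_{S\cap\partial\Omega}\eta|D^2u|,$$
where the last term is omitted if $S\subset\Omega$.
\end{lemma}

\begin{proof}
Replacing $l$ by $l-\varepsilon$ and letting $\varepsilon\to0$, we may assume $\overline S\cap\Sigma=\emptyset$. Note that $\eta\le CK$. For a unit vector $\xi$, consider a maximum point in $\overline S$ of $\Theta=\eta u_{\xi\xi}\exp(\eta_\xi^2/(2K^2))$. It is enough to show that $\eta u_{\xi\xi}\le CK^2$ at this point, if it lies in $S\cap\Omega$. After a volume preserving linear change of variables, $\partial_\xi=\partial_1$ and $D^2u$ is diagonal there. Let $g=\ln f$. Differentiating the equation gives
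$$\sum_i\frac{u_{1ii}}{u_{ii}}=g_1,\qquad\sum_i\frac{u_{11ii}}{u_{ii}}=g_{11}+\sum_{i,j}\frac{u_{1ij}^2}{u_{ii}u_{jj}}.$$
Hence $\sum_i(\ln\Theta)_{ii}/u_{ii}\le0$ reads
$$-\frac n\eta-\sum_i\frac1{u_{ii}}\Big(\frac{\eta_i^2}{\eta^2}+\frac{u_{11i}^2}{u_{11}^2}\Big)+\sum_{i,j}\frac{u_{1ij}^2}{u_{11}u_{ii}u_{jj}}+\frac{g_{11}}{u_{11}}+\frac{u_{11}-\eta_1g_1}{K^2}\le0.$$
For $i>1$, the condition $\Theta_i=0$ gives $\eta_i/\eta=-u_{11i}/u_{11}$. So the second sum dominates the first, apart from the term $\eta_1^2/(\eta^2u_{11})$. Multiplying by $K^2\eta^2u_{11}$ and using $\eta\le CK$, we get $(\eta u_{11})^2\le CK^2\eta u_{11}+CK^4$.
\end{proof}

Next we show that the Hessian grows at most logarithmically along the facets. The barrier is of the type used in \cite{CNS,G}.

\begin{lemma}\label{lem-bdry}
Let $y\in F^\circ$ and $d=d(y)$. Then $|D^2u|\le CL(d)^N$ in $\Ob\cap B_{c_0d^4}(y)$, for a small constant $c_0$.
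\end{lemma}

\begin{proof}
Take $y=0$, and let $r=cd^2$ with $c$ small. By \eqref{geo2}, $\Omega\cap B_r$ is a half ball $B_r^+$. In it, $d((x',0))\ge d/2\ge\sqrt{x_n}$. So Theorem \ref{thm-facet} gives
\begin{equation}\label{half}
|\nabla v_y|\le CsL(s)^{3n}\quad\text{in }B_s^+,\quad 0<s\le r.
\end{equation}

{\it Step 1.} We estimate $D^2u(0)$. Let $(u^{ij})=(D^2u)^{-1}$, $\mathcal L=u^{ij}\partial_{ij}$ and $\mathcal T=\sum_iu^{ii}\ge c$. For $k<n$, the function $U_k$ vanishes on $\{x_n=0\}$. In $B_r^+$ it satisfies $|U_k|\le CrL(r)^{3n}$ and $|\mathcal LU_k|\le C\mathcal T$. By \eqref{H1} and \eqref{growth}, $v_y\ge2\varepsilon|x|^2$ on $\partial B_r^+$, with $\varepsilon=cL(r)^{-2n}$. Set
$$\psi=v_y-\varepsilon|x|^2+\beta x_n(r-x_n),\qquad\beta=\Lambda\varepsilon^{1-n}.$$
By the arithmetic-geometric mean inequality, $\varepsilon\mathcal T+2\beta u^{nn}\ge n$. Hence $\mathcal L\psi\le-\varepsilon\mathcal T$ in $B_r^+$. Also $\psi\ge\varepsilon|x|^2$ on $\partial B_r^+$. The maximum principle gives
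$$|U_k|\le\frac{CL(r)^{3n}}{\varepsilon r}\,\psi\quad\text{in }B_r^+.$$
Since $\psi(0)=0$ and $\psi_n(0)=\beta r$, we obtain $|u_{kn}(0)|\le CL(d)^N$. On $F$ we have $D^2_{x'}u=D^2_{x'}\varphi\ge\lambda I$, so the equation then bounds $u_{nn}(0)$. Thus $|D^2u|\le CL(d)^N$ at every point of $\partial\Omega\setminus\Sigma$.

{\it Step 2.} Apply Lemma \ref{lem-pog} to $l=l_y+R^2$, where $R=cd^3$ with $c$ small. By Lemma \ref{lem-growth}, $\{u\le l\}\subset B_{CRL(R)^{2n}}\subset B_r$. So $l\le\varphi$ on $\Sigma$, and $K\le CRL(R)^{5n}$ by \eqref{half}. With Step 1, we get $\eta|D^2u|\le CR^2L(d)^N$. Finally, for $|x|\le c_0d^4$, \eqref{half} gives $v_y(x)\le C|x|^{3/2}\le R^2/2$, that is, $\eta(x)\ge R^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ref}]
Write $t=\delta(x)$, $d=d(y)$ and $a=a_F(y)$. By \eqref{geo1}, $c\,d(x)\le d\le2d(x)$ and $t\le Cd$. In particular, $y\in F^\circ$ and $x=y+te_n$. Since $d\le\rho$, \eqref{L} shows that it suffices to prove
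\begin{equation}\label{goal}
|D^2u(x)|\le C\frac{\rho L(\rho)^N}{d}+CL(d)^N.
\end{equation}

{\it Step 1.} With $U^-=\max\{-U,0\}$, we claim that
\begin{equation}\label{first}
|D^2u(x)|\le C\frac{\rho^2L(\rho)^N}{d^2+U^-(x)}+CL(d)^N.
\end{equation}
Let $l^0=T_x\varphi$ if $U(x)\le0$, and $l^0=T_xu$ otherwise. In both cases $l^0\le\varphi$ on $\partial\Omega$ and $l^0(x)\ge\varphi(x)$. By Lemma \ref{lem-basic}(ii), $\varphi-l^0\ge2c_1d^2$ on $\Sigma$, for some $c_1\le1$. We apply Lemma \ref{lem-pog} to $l=l^0+c_1d^2$. Then
$$\eta(x)=c_1d^2+U^-(x).$$
The function $\eta$ is $C$-Lipschitz and $\eta\le-c_1d^2$ on $\Sigma$, so $\dist(S,\Sigma)\ge cd^2$. Also $\eta\le c_1d^2$ on $\partial\Omega$. By Lemma \ref{lem-bdry}, the boundary term is at most $Cd^2L(d)^N$.

Since $|x-y|\le C\rho$, Lemma \ref{lem-ball} gives $|\nabla l-\nabla l_y|\le R:=C\rho L(\rho)^{2n}$. Moreover, $(l-l_y)(y)\le c_1d^2\le R^2$. By Lemma \ref{lem-growth}, $S\subset B_{C\rho L(\rho)^{4n}}(y)$. Applying Lemma \ref{lem-ball} in this ball, we find $K\le C\rho L(\rho)^{6n}$. This proves \eqref{first}.

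{\it Step 2.} Write \eqref{flat} as
$$|\nabla v_y(y+se_n)|\le\omega(s):=C_2\big(sL(s)^{3n}+E(s)\big),\qquad E(s)=e^{-c(d/s)^{1/n}},$$
with $C_2\ge1$. Set $t_1=c_2dL(\rho)^{-n}$. Since $e^{-L(\rho)}\le\rho$ and $L\ge1$, we can fix $c_2\le1$ so small that
\begin{equation}\label{E}
E(s)\le E(s)^{1/2}\le\frac{\rho}{16C_2}\quad\text{for }s\le t_1.
\end{equation}
Let $C_3$ be a large constant. If $\rho\le C_3dL(d)^{3n}$, then \eqref{goal} follows from \eqref{first}. So assume $\rho>C_3dL(d)^{3n}$. By \eqref{a-up}, \eqref{L} and \eqref{E}, for $C_3$ large we have
\begin{equation}\label{strong}
a\le-\frac\rho2,\qquad\omega(s)\le\frac\rho8\le\frac{|a|}4\quad\text{for }s\le t_1.
\end{equation}
If $t<c_0d^4$, then \eqref{goal} follows from Lemma \ref{lem-bdry}. Two cases remain.

{\it Case 2.1.} $t\ge t_1$. Let $x^1=y+t_1e_n$ and $x^2=y+2te_n$. Note that $x^2\in\Ob$, because $B_t(x)\subset\Omega$. By \eqref{strong},
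$$U(x^1)\le v_y(x^1)+at_1\le-\tfrac34|a|t_1.$$
By Lemma \ref{lem-basic}(i), $U(x^2)\le Cd^2$. The point $x$ is a convex combination of $x^1$ and $x^2$ in which $x^1$ has weight at least $1/2$. By semiconvexity, $U(x)\le-\frac38|a|t_1+Cd^2$. Hence
$$d^2+U^-(x)\ge c\rho\,dL(\rho)^{-n},$$
and \eqref{first} gives \eqref{goal}.

{\it Case 2.2.} $c_0d^4\le t<t_1$. Let $\tau=2\sup_{s\le t}\omega(s)$. Then $\tau\le|a|/2$, $\tau\le C\omega(t)$ and $v_y(x)\le\tau t/2$. Apply Lemma \ref{lem-pog} to $l=l_y+\tau x_n\le T_y\varphi\le\varphi$. We have $\eta(x)\ge\tau t/2$. By Lemma \ref{lem-tilt}, there is no boundary term and $K\le C\tau L(\tau)^{n^2}$. Therefore
$$|D^2u(x)|\le C\frac{\tau L(\tau)^{2n^2}}t\le CL(t)^N+C\frac{E(t)^{3/4}}t.$$
Here $L(t)\le CL(d)$. By \eqref{E}, $E(t)^{3/4}\le\rho E(t)^{1/4}\le C\rho t/d$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
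Since $\rho\le C$, Theorem \ref{thm-ref} gives the upper bound in \eqref{main}. The lower bound then follows from $\det D^2u\ge\lambda$. The last assertions follow from $|\Omega\cap\{d<r\}|\le Cr^2$.
\end{proof}

\section{Singularities of Solutions at Edges and Vertices}

We now describe the conical points, and then show by examples that Theorem \ref{thm-main} cannot be improved.

\begin{lemma}\label{lem-con}
Let $z\in\Sigma$ and let $F$ be a facet containing $z$. Then $a_F(z)\le0$, and
$$z\notin\mathcal C\iff u\ge T_z\varphi\ \text{ in }\Omega\iff a_F(z)=0.$$
\end{lemma}

\begin{proof}
The first claim is \eqref{a-up}. If $u$ is differentiable at $z$, its differential agrees with that of $\varphi$ along two different facets. So the two differentials are equal, and $u\ge T_z\varphi$ by convexity. Conversely, if $u\ge T_z\varphi$, then Lemma \ref{lem-basic}(i) gives $0\le u-T_z\varphi\le C|x-z|^2$. The second equivalence holds because $l_z=T_z\varphi+a_F(z)\delta_F$ lies below $u$ and is maximal.
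\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dich}]
The condition $u\ge T_z\varphi$ is closed in $z$, so $\mathcal C$ is open in $\Sigma$.

(i) Every neighborhood of $z$ contains a conical point $z_0$ in the relative interior of an $(n-2)$-face $\Gamma=F_1\cap F_2$. By Theorem \ref{thm-facet}, $\nabla u|_{F_i^\circ}$ extends continuously to $F_i$ as $\nabla\varphi+a_{F_i}\nu_{F_i}$. These two extensions differ at $z_0$, because $a_{F_i}(z_0)<0$. For $w\in\Gamma$ near $z_0$ and $r$ small, let $\gamma$ be the circular arc in $\Omega$ from $F_1$ to $F_2$, with center $w$ and radius $r$, in the plane orthogonal to $\Gamma$. Then $\int_\gamma|D^2u|\ge\kappa$, with $\kappa>0$ independent of $w$ and $r$. Since $d=r$ on $\gamma$,
$$\max_\gamma d|D^2u|\ge\frac\kappa\pi,\qquad\int_\gamma|D^2u|^2\ge\frac{\kappa^2}{\pi r}.$$
Let $r\to0$ in the first inequality, and integrate the second in $r$ and $w$.

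(ii) Let $x$ be close to $z$, and let $y\in F$ be a nearest boundary point. Every point of $\Sigma$ lies on a facet other than $F$, so $\dist(y,\partial F)\le Cd(y)$ by \eqref{geo2}. By Lemma \ref{lem-con}, $a_F=0$ on $\partial F$ near $z$. Hence \eqref{a-mod} gives $|a_F(y)|\le Cd(y)L(d(y))^n$, and Theorem \ref{thm-ref} applies.

(iii) The matrices \eqref{fstar} are positive definite for $\beta$ in a bounded open interval, and singular at its ends. So $f_*(z)$ is attained at some $\beta$. Differentiating in $\beta$, we see that the maximizing matrix $A$ satisfies $\nu_{F_1}\cdot A^{-1}\nu_{F_2}=0$. Set $\widetilde\varphi=\varphi+\beta\delta_{F_1}\delta_{F_2}$. After an affine change of variables, we have $z=0$, $D^2\widetilde\varphi(0)=I$, $f(0)>1$, and $\Omega=\{x_1>0,\ x_2>0\}$ near $0$. For some $r,\kappa,B>0$, the function $W=u-\widetilde\varphi$ satisfies
$$\Delta W\ge nf^{1/n}-\Delta\widetilde\varphi\ge\kappa,\qquad W\le Bx_1x_2\quad\text{in }\Omega\cap B_r.$$
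The second inequality comes from Lemma \ref{lem-basic}(i). Since $\Delta(x_1x_2\ln|x|)=(n+2)x_1x_2/|x|^2$, the maximum principle gives
$$W\le x_1x_2\Big(B+\frac{\kappa}{n+2}\ln\frac{|x|}r\Big)\quad\text{in }\Omega\cap B_r.$$
So $W/|x|^2$ is not bounded below, and the inequality $u\ge T_0\varphi$ fails.
\end{proof}

\begin{example}
Let $\Omega=(0,1)^n$, $\varphi=|x|^2/2$, and let $f$ be a positive constant. Here $f_*=1$. If $f\le1$, then $u\in C^{1,1}(\Ob)$ by Theorem A. If $f>1$, every relatively interior point of an $(n-2)$-face is conical. So $D^2u$ belongs to weak $L^2$ but not to $L^2$.
\end{example}

\begin{example}\label{ex-sharp}
Fix any polytope $\Omega$ and any smooth uniformly convex $\varphi$, and let $f$ be a large constant. If some $z\in\Sigma$ were not conical, then $0\le u-T_z\varphi\le\max_{\partial\Omega}(\varphi-T_z\varphi)$ in $\Omega$. This contradicts \eqref{vol} for large $f$. Thus $\mathcal C=\Sigma$, and the upper bound in \eqref{main} is attained by Theorem \ref{thm-dich}(i).

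The lower bound is attained at every vertex. Let the vertex be $0$, with $T_0\varphi=0$. Choose coordinates in which the tangent cone of $\Omega$ at $0$ is generated by $D\times\{1\}$, with $D\subset\R^{n-1}$ bounded, open and convex. As $r\to0$, the functions $r^{-1}u(rx',r)$ converge uniformly to a convex function on $\overline D$ that vanishes on $\partial D$. The limit is negative somewhere by Lemma \ref{lem-con}, so it has positive Monge-Amp\`ere mass on some open set $D'\Subset D$. By the weak continuity of Monge-Amp\`ere measures, there is $\kappa>0$ with
$$\int_{rD'}\det D^2_{x'}u(x',r)\,dx'\ge\kappa\quad\text{for all small }r.$$
Hence $u^{nn}=f^{-1}\det D^2_{x'}u\ge\kappa'r^{1-n}$ at some point of $rD'\times\{r\}$, with $\kappa'>0$ independent of $r$. At that point $d$ is comparable to $r$, and the smallest eigenvalue of $D^2u$ is at most $r^{n-1}/\kappa'$.
\end{example}

The last example, based on Pogorelov's singular solution \cite{P}, explains why $\varphi$ is assumed to be convex in all of $\Omega$.

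\begin{example}\label{ex-facet}
Let $n\ge3$, $\Omega=\{\sum_i|x_i|<1\}$ and $\varphi=n|x'|^2+1-x_n^2$. A vector $\xi$ tangent to a facet satisfies $\xi_n^2\le(n-1)|\xi'|^2$, so $\varphi$ is uniformly convex on each facet. Put $\sigma=\sum_{i<n}|x_i|$. On $\partial\Omega$, $\varphi$ agrees with $n|x'|^2+2\sigma-\sigma^2$, which is convex in $\Ob$. So \eqref{MA} is solvable by \cite{H}.

For small $\beta>0$, the function $w=\frac12|x'|^{2-2/n}(1+\beta x_n^2)$ is convex in $\Omega$, and $\det D^2w\ge\mu$ for some constant $\mu>0$. On $\partial\Omega$ we have $\varphi\ge\sigma\ge|x'|\ge w$. Take $f=\mu$. Then $u\ge w$, and $u(\pm e_n)=0$. Hence $u$ vanishes on the $x_n$-axis and is not $C^{1,1}$ at any point of it.
\end{example}

\begin{thebibliography}{99}

\bibitem{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

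\bibitem{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem{C3} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{G} B. Guan, \emph{The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

\bibitem{GS} B. Guan, J. Spruck, \emph{Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature}, Ann. of Math. 138 (1993), 601--624.

\bibitem{HH} H. Han, G. Huang, \emph{Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary}, arXiv:2610.08351.

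\bibitem{H} D. Hartenstine, \emph{The Dirichlet problem for the Monge-Amp\`ere equation in convex (but not strictly convex) domains}, Electron. J. Differential Equations 2006, No. 138.

\bibitem{HS1} G. Huang, W. Shen, \emph{The Monge-Amp\`ere equation in cones and polygonal domains}, arXiv:2312.01405.

\bibitem{HS2} G. Huang, W. Shen, \emph{Global regularity for the Dirichlet problem of Monge-Amp\`ere equation in convex polytopes}, arXiv:2504.12987.

\bibitem{HTW} G. Huang, L. Tang, X.-J. Wang, \emph{Regularity of free boundary for the Monge-Amp\`ere obstacle problem}, Duke Math. J. 173 (2024).

\bibitem{Iv} N. M. Ivochkina, \emph{A priori estimate of $\|u\|_{C^2(\overline\Omega)}$ of convex solutions of the Dirichlet problem for the Monge-Amp\`ere equation}, Zap. Nauchn. Sem. LOMI 96 (1980), 69--79.

\bibitem{Kr} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

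\bibitem{LS} N. Q. Le, O. Savin, \emph{Global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on polygonal domains in the plane}, Amer. J. Math. 145 (2023), 221--249.

\bibitem{P} A. V. Pogorelov, \emph{The Minkowski Multidimensional Problem}, Winston, Washington, 1978.

\bibitem{S1} O. Savin, \emph{The obstacle problem for Monge Ampere equation}, Calc. Var. Partial Differential Equations 22 (2005), 303--320.

\bibitem{S2} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem{S3} O. Savin, \emph{Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation}, Proc. Amer. Math. Soc. 141 (2013), 3573--3578.

\bibitem{TW} N. S. Trudinger, X.-J. Wang, \emph{Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008), 993--1028.

\end{thebibliography}

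\end{document}
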